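\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,tikz-cd,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\qbinom}{\genfrac{[}{]}{0pt}{}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\coinv}{coinv}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\Par}{Par}

\title[A short proof of the Hall--Littlewood expansion]{A short proof of the Hall--Littlewood expansion for $\Delta$-Springer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

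\begin{abstract}
Griffin expanded the graded Frobenius characteristic of the cohomology of a $\Delta$-Springer variety positively in modified Hall--Littlewood functions. We give a short proof that starts from the definition of the variety. We filter the cohomology ring by ideals generated by symmetric polynomials, so that each successive quotient is the cohomology of a Springer fiber. The argument needs no presentation of the ring, no monomial formula and no point count.
\end{abstract}

\maketitle

\section{Introduction}

The $\Delta$-Springer varieties $Y_{n,\la,s}$ of Griffin, Levinson and Woo~\cite{GLW} include the type A Springer fibers, as well as a compact model for the Delta Conjecture at $t=0$. Griffin~\cite{Griffin} showed that their cohomology has the same graded $S_n$-character as a sum of shifted cohomology rings of Springer fibers. We reprove this by finding those rings as subquotients of $H^*(Y_{n,\la,s})$.

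\subsection{Background and context}

Cohomology has rational coefficients throughout, and $H^{2i}$ contributes with weight $q^i$ to the graded Frobenius characteristic. For the Springer fiber $\cB_\nu$, this characteristic is the modified Hall--Littlewood function $\widetilde H_\nu(\bx;q)$~\cite{GP,HS}. Griffin's generalization is as follows; the notation is recalled in Section~\ref{sec:background}.

\begin{theorem}[{\cite[Theorem 1.3]{Griffin}}]\label{thm:main}
Let $\la$ be a partition with $|\la|\le n$ and at most $s$ parts. With the convention $\nu_0'=s$,
\begin{align}
\Frob(H^*(Y_{n,\la,s});q)
&=\sum_{\substack{\nu\in\Par(n,s)\\ \nu\supseteq\la}} q^{\sum_{a\ge0}(s-\nu_a')(\nu_{a+1}'-\la_{a+1}')}\prod_{a\ge0}\qbinom{\nu_a'-\la_{a+1}'}{\nu_a'-\nu_{a+1}'}_q\widetilde H_\nu(\bx;q)\label{eq:main}\\
&=\rev_q\Bigg[\sum_{\substack{\nu\in\Par(n,s)\\ \nu\supseteq\la}} q^{n(\nu/\la)}\prod_{a\ge0}\qbinom{\nu_a'-\la_{a+1}'}{\nu_a'-\nu_{a+1}'}_q H_\nu(\bx;q)\Bigg].\label{eq:rev}
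\end{align}
\end{theorem}

For $\la=(1^k)$ and $s=k$, the expansion is the one found by Haglund, Rhoades and Shimozono~\cite{HRS} for their generalized coinvariant rings.

The proof in~\cite{Griffin} rests on three earlier results: the presentation $H^*(Y_{n,\la,s})\cong R_{n,\la,s}$ and the affine paving of $Y_{n,\la,s}$ from~\cite{GLW}, and the monomial expansion of $\Frob(R_{n,\la,s};q)$ from~\cite{OSP}. It extends the paving to partial flags and matches cell dimensions with a diagonal inversion statistic. This turns each monomial coefficient into a number of $\mathbb F_q$-points, and the points are then counted again using a second decomposition.

The same character was later computed in other forms. Gillespie and Griffin~\cite{GG} derived a skewing formula from the perverse sheaf results of Borho and MacPherson~\cite{BM}. Chou and Hanada~\cite{CH} derived a Schur expansion by constructing a descent basis of $R_{n,\la,s}$.

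\subsection{Results of this paper}

Let $\mathcal A$ be the set of integer vectors $\alpha=(\alpha_1,\dots,\alpha_s)$ with sum $n$ and $\alpha_i\ge\la_i$ for all $i$. Put
\[
\delta(\nu)\coloneqq\sum_{a\ge0}(s-\nu_a')(\nu_{a+1}'-\la_{a+1}'),
\qquad
d(\alpha)\coloneqq\delta(\sort\alpha)+\coinv(\alpha).
\]
The group $S_n$ acts on $H^*(Y_{n,\la,s})$ by permuting the Chern classes $y_1,\dots,y_n$ of the tautological line bundles. We prove the following refinement of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:filtration}
There are an ordering $\alpha^{(1)},\dots,\alpha^{(m)}$ of $\mathcal A$ and homogeneous symmetric polynomials $f_j(y_1,\dots,y_n)$ of degree $d(\alpha^{(j)})$ such that the ideals $J_j=(f_{j+1},\dots,f_m)$ form a filtration
\[
H^*(Y_{n,\la,s})=J_0\supset J_1\supset\dots\supset J_m=0,
\]
and multiplication by $f_j$ induces an isomorphism of $S_n$-modules $H^*(\cB_{\sort\alpha^{(j)}})\cong J_{j-1}/J_j$.
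\end{theorem}

The proof studies the map $p\colon Y_{n,\la,s}\to X$ that sends a flag to its largest subspace. In Section~\ref{sec:lattices}, one row reduction paves $X$ by affine cells and trivializes $p$ over each cell, with a Springer fiber as fiber. The paving filters $H^*(Y_{n,\la,s})$, and each layer is generated by a class pulled back from $X$. The key point, proved in Section~\ref{sec:filtration} by a dimension count, is that all such classes are symmetric polynomials. So the filtration respects the $S_n$-action, and the character can be read off from it. This step replaces the three earlier results listed above, along with the whole point count.

Besides standard algebraic topology, we use only the classical description of $H^*(\cB_\nu)$, stated as Theorem~\ref{thm:springer}. No earlier result on $\Delta$-Springer varieties is assumed.

Several ingredients are borrowed, although we prove them here. The decomposition in Lemma~\ref{lem:cells} is Griffin's second decomposition \cite[Theorem 4.2]{Griffin}, obtained there through seven lemmas. We shorten its proof by passing to lattices, as in Lusztig~\cite{Lusztig}, and using the normal form for affine Grassmannian Schubert cells described by Huang and Jiang \cite[Proposition 2.1]{HJ}. The tower of projective bundles in Lemma~\ref{lem:symmetric} is the variety $Y_{n-|\la|,\emptyset,s}$ of~\cite{GLW}. The two elementary calculations in Section~\ref{sec:proof} are essentially those of \cite[Section 5]{Griffin}.

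\section{Background}\label{sec:background}

\subsection{Partitions and symmetric functions}

Fix $n$, $\la$ and $s$ as in Theorem~\ref{thm:main}, and put $r\coloneqq n-|\la|$. We assume $s\ge1$, since for $s=0$ the variety is a point or empty and the theorem is trivial. Partitions with at most $s$ parts are padded with zeros to length $s$, and $\Par(n,s)$ is the set of those of size $n$. Containment is entrywise. For $\alpha\in\mathcal A$, we write $\sort\alpha$ for the weakly decreasing rearrangement of $\alpha$, and $\coinv(\alpha)$ for the number of pairs $i<j$ with $\alpha_i<\alpha_j$. The size of $\mathcal A$ is $m=\binom{r+s-1}{r}$.

For $a\ge0$ let $\nu_a'\coloneqq\#\{1\le i\le s:\nu_i\ge a\}$, so that $\nu_0'=s$. Set
\[
n(\nu)\coloneqq\sum_{a\ge1}\binom{\nu_a'}{2},\qquad n(\nu/\la)\coloneqq\sum_{a\ge1}\binom{\nu_a'-\la_a'}{2}.
\]
If $G$ is a polynomial of degree $D$ in $q$, then $\rev_qG\coloneqq q^DG(q^{-1})$. The two Hall--Littlewood functions in Theorem~\ref{thm:main} are related by $H_\nu(\bx;q)=q^{n(\nu)}\widetilde H_\nu(\bx;q^{-1})$.

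\subsection{Springer fibers and $\Delta$-Springer varieties}

Let $N$ be a nilpotent operator of Jordan type $\Lambda\coloneqq(\la_1+r,\dots,\la_s+r)$ on $\bC^K$, where $K=|\Lambda|$. The \textbf{$\Delta$-Springer variety} is
\[
Y=Y_{n,\la,s}\coloneqq\{0=V_0\subset V_1\subset\dots\subset V_n\subseteq\bC^K:\ \dim V_i=i,\ NV_i\subseteq V_i,\ N^r\bC^K\subseteq V_n\}.
\]
For $r=0$ it is the \textbf{Springer fiber} $\cB_\la$. Let $P\coloneqq\bQ[y_1,\dots,y_n]$, and define a ring map
\[
\phi\colon P\to H^*(Y),\qquad y_i\mapsto c_1\big((V_i/V_{i-1})^*\big).
\]
The action of $S_n$ on $H^*(Y)$ used in~\cite{Griffin,GLW} is the one that makes $\phi$ equivariant. It is well defined because $\phi$ is onto and has $S_n$-stable kernel. Both facts are reproved in Section~\ref{sec:filtration}. We quote only the case of Springer fibers.

\begin{theorem}[\cite{DP,GP,HS}]\label{thm:springer}
For a partition $\nu$ of $n$, the map $P\to H^*(\cB_\nu)$ is onto, its kernel $I_\nu$ is $S_n$-stable, and $\Frob(P/I_\nu;q)=\widetilde H_\nu(\bx;q)$.
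\end{theorem}

\subsection{Two facts from topology}

\begin{enumerate}
\item[(T1)] A closed subvariety $W'$ of a projective variety $W$, with complement $U$, gives a long exact sequence
\[
\cdots\to H^i_c(U)\to H^i(W)\to H^i(W')\to H^{i+1}_c(U)\to\cdots,
\]
natural under pullback by morphisms of projective varieties. The first two maps are $H^*(W)$-linear, where $H^*(W)$ acts on $H_c^*(U)$ through $H^*(U)$. If $H_c^*(U)$ and $H^*(W')$ vanish in odd degrees, then so does $H^*(W)$, and the sequence breaks into short exact sequences.
\item[(T2)] Let $W_1\to W$ be the bundle of hyperplanes in a vector bundle of rank $e$, and let $z$ be the first Chern class of the tautological quotient line bundle. Then $H^*(W_1)$ is free over $H^*(W)$ with basis $1,z,\dots,z^{e-1}$.
\end{enumerate}

\section{A lattice decomposition of $Y_{n,\la,s}$}\label{sec:lattices}

In this section, we rewrite $Y$ in terms of lattices and cut it into products of affine spaces with Springer fibers.

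Let $\cO\coloneqq\bC[[t]]$, and let $F$ be the free $\cO$-module with basis $\ep_1,\dots,\ep_s$. A \textbf{lattice} is a submodule of $F$ of finite codimension; it is again free of rank $s$. For $\alpha\in\mathbb Z_{\ge0}^s$, put $L_\alpha\coloneqq\bigoplus_i\cO\,t^{\alpha_i}\ep_i$. Then $t$ acts on $F/L_\alpha$ with Jordan type $\sort\alpha$. Every lattice below contains $t^{n+1}F$, so we may regard it as a point of a Grassmannian of the finite-dimensional space $F/t^{n+1}F$.

Take $\bC^K=(F/L_\Lambda)^*$, with $N$ the transpose of $t$. The $N$-stable subspaces are the spaces $V=(F/M)^*$ for lattices $M\supseteq L_\Lambda$. The kernel of $t^r$ on $F/L_\Lambda$ is $L_\la/L_\Lambda$, so $V\supseteq N^r\bC^K$ if and only if $M\subseteq L_\la$. Moreover, any lattice $M\subseteq L_\la$ of codimension $n$ in $F$ has $\dim L_\la/M=r$, and so contains $t^rL_\la=L_\Lambda$ automatically. Hence
\[
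Y=\{\text{chains of lattices }F=M_0\supset M_1\supset\dots\supset M_n:\ \dim M_{i-1}/M_i=1,\ M_n\subseteq L_\la\},
\]
and $\phi(y_i)=c_1(M_{i-1}/M_i)$. Define the projective variety
\[
X\coloneqq\{\text{lattices }M\subseteq L_\la:\ \dim F/M=n\},
\]
and let $p\colon Y\to X$ send $M_\bullet$ to $M_n$. For $\alpha\in\mathcal A$, the fiber $p^{-1}(L_\alpha)$ is $\cB_{\sort\alpha}$, and the tautological line bundles of $Y$ restrict to those of this Springer fiber.

Order the monomials $t^a\ep_i$ by
\[
\ep_1<\dots<\ep_s<t\ep_1<\dots<t\ep_s<t^2\ep_1<\cdots.
\]
The \textbf{pivot} of a nonzero vector of $F$ is the smallest monomial occurring in it. The pivots of the vectors in a lattice $M$ form a cofinite set closed under multiplication by $t$, so they are exactly the monomials in $L_\alpha$ for a unique $\alpha$. By row reduction, the monomials outside $L_\alpha$ give a basis of $F/M$. If $M\in X$, it follows that $\alpha\in\mathcal A$. Let $C_\alpha$ be the set of $M\in X$ with a given $\alpha$.

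Fixing the pivots defines a Schubert cell of the Grassmannian, and $C_\alpha$ is its intersection with $X$. List $\mathcal A$ as $\alpha^{(1)},\dots,\alpha^{(m)}$ in weakly increasing order of the dimensions of these Schubert cells. Then each union
\[
X_j\coloneqq C_{\alpha^{(1)}}\cup\dots\cup C_{\alpha^{(j)}}
\]
is closed in $X$, with $X_0=\emptyset$ and $X_m=X$.

\begin{lemma}\label{lem:cells}
For $\alpha\in\mathcal A$, we have $C_\alpha\cong\bC^{d(\alpha)}$, and $p^{-1}(C_\alpha)\cong C_\alpha\times p^{-1}(L_\alpha)$ over $C_\alpha$.
\end{lemma}

\begin{proof}
Let $M\in C_\alpha$. Its reduced echelon basis has one vector $g_i$ with pivot $t^{\alpha_i}\ep_i$ for each $i$. The other monomials of $g_i$ lie in $L_\la$ but not in $L_\alpha$. Thus
\begin{equation}\label{eq:echelon}
g_i=t^{\alpha_i}\ep_i+\sum_{\substack{(j,a):\ \la_j\le a<\alpha_j,\\ t^a\ep_j>t^{\alpha_i}\ep_i}}c_{ija}\,t^a\ep_j\qquad(1\le i\le s).
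\end{equation}

Now let $c=(c_{ija})$ be arbitrary complex numbers, define $g_i$ by~\eqref{eq:echelon}, and let $u_c\colon F\to F$ be the $\cO$-linear map $\ep_i\mapsto t^{-\alpha_i}g_i$. It sends each monomial to itself plus larger monomials, so it is invertible and preserves pivots. Therefore $u_cL_\alpha=\sum_i\cO g_i\subseteq L_\la$ is a point of $C_\alpha$, and its echelon coefficients are $c$. If $c$ came from $M\in C_\alpha$, then $u_cL_\alpha\subseteq M$, with equality because the codimensions agree. So $c\mapsto u_cL_\alpha$ is an isomorphism from an affine space onto $C_\alpha$, whose inverse reads off Schubert cell coordinates. The required trivialization is $(c,M_\bullet)\mapsto u_cM_\bullet$, and its inverse is given by applying $u_c^{-1}$.

It remains to count the triples $(i,j,a)$ in~\eqref{eq:echelon}. Let $\nu=\sort\alpha$. For fixed $a$, there are $s-\nu_a'$ indices $i$ with $\alpha_i<a$, and $\nu_{a+1}'-\la_{a+1}'$ indices $j$ with $\la_j\le a<\alpha_j$. This gives $\delta(\nu)$ triples with $\alpha_i<a$. The other triples have $a=\alpha_i$, $i<j$ and $\la_j\le\alpha_i<\alpha_j$. Since $\la_j\le\la_i\le\alpha_i$ holds whenever $i<j$, there are $\coinv(\alpha)$ of them.
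\end{proof}

\section{A Springer fiber filtration of $H^*(Y_{n,\la,s})$}\label{sec:filtration}

In this section, we prove Theorem~\ref{thm:filtration}. The following lemma is what ties the decomposition to the group action.

\begin{lemma}\label{lem:symmetric}
Every class in $p^*H^*(X)$ is the image under $\phi$ of a symmetric polynomial.
\end{lemma}

\begin{proof}
Let $\cQ$ be the vector bundle on $X$ with fiber $F/M$, and let $S\subseteq H^*(X)$ be the subalgebra generated by its Chern classes. The Whitney formula gives $p^*c(\cQ)=\phi\big(\prod_i(1+y_i)\big)$, so it is enough to show that $S=H^*(X)$. Since $X$ is paved by $m$ affine cells, (T1) gives $\dim H^*(X)=m$. We show that $\dim S\ge m$.

Let $Z$ be the variety of chains of lattices $L_\la=E_0\supset E_1\supset\dots\supset E_r$ with one-dimensional quotients, and put $z_i=c_1(E_{i-1}/E_i)$. Choosing $E_i$ means choosing a hyperplane in the $s$-dimensional space $E_{i-1}/tE_{i-1}$. By (T2), the monomials in $z_1,\dots,z_r$ with all exponents less than $s$ form a basis of $H^*(Z)$.

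Under the map $Z\to X$ given by $E_\bullet\mapsto E_r$, the class $c(\cQ)$ pulls back to $\prod_i(1+z_i)$, because $F/L_\la$ is a trivial bundle. So the image of $S$ in $H^*(Z)$ contains every symmetric polynomial in $z_1,\dots,z_r$. In particular, it contains the sum over each $S_r$-orbit of basis monomials. These sums are linearly independent, and there are $\binom{r+s-1}{r}=m$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filtration}]
Put $Y_j\coloneqq p^{-1}(X_j)$, and define $J_j$ to be the kernel of $H^*(Y)\to H^*(Y_j)$. Then $J_0=H^*(Y)$ and $J_m=0$.

For $1\le j\le m$, write $\alpha=\alpha^{(j)}$ and $\nu=\sort\alpha$. By Lemma~\ref{lem:cells}, $H_c^*(C_\alpha)$ is spanned by one class $\omega\in H_c^{2d(\alpha)}(C_\alpha)$, and restriction to the fiber over $L_\alpha$ gives an isomorphism of $P$-algebras
\[
H^*(p^{-1}C_\alpha)\cong H^*(\cB_\nu)=P/I_\nu.
\]
By the K\"unneth formula, $H_c^*(p^{-1}C_\alpha)$ is the free module over this ring generated by $p^*\omega$. In particular, it vanishes in odd degrees. So (T1) and induction on $j$ give a commutative diagram with exact rows, whose bottom row is $P$-linear:
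\[
\begin{tikzcd}
0\arrow[r]&H_c^*(C_\alpha)\arrow[r]\arrow[d,"p^*"]&H^*(X_j)\arrow[r]\arrow[d,"p^*"]&H^*(X_{j-1})\arrow[r]\arrow[d,"p^*"]&0\\
0\arrow[r]&H_c^*(p^{-1}C_\alpha)\arrow[r]&H^*(Y_j)\arrow[r]&H^*(Y_{j-1})\arrow[r]&0.
\end{tikzcd}
\]
As this holds for all $j$, the restrictions $H^*(X)\to H^*(X_j)$ and $H^*(Y)\to H^*(Y_j)$ are onto. The second one identifies $J_{j-1}/J_j$ with $H_c^*(p^{-1}C_\alpha)$. The first lets us lift the image of $\omega$ in $H^*(X_j)$ to a class $\theta\in H^{2d(\alpha)}(X)$. By the diagram, $p^*\theta$ lies in $J_{j-1}$ and represents the generator $p^*\omega$ of $J_{j-1}/J_j$.

Lemma~\ref{lem:symmetric} gives a homogeneous symmetric polynomial $f_j$ of degree $d(\alpha)$ with $\phi(f_j)=p^*\theta$. We therefore have an isomorphism
\begin{equation}\label{eq:layer}
P/I_\nu\xrightarrow{\ \sim\ }J_{j-1}/J_j,\qquad h\mapsto\phi(hf_j).
\end{equation}
By downward induction on $j$, the ideal $J_{j-1}$ is the image of $(f_j,\dots,f_m)\subseteq P$ under $\phi$. In particular, $\phi$ is onto. Since the $f_j$ are symmetric, each $J_j$ is $S_n$-stable and~\eqref{eq:layer} is equivariant.
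\end{proof}

\begin{example}
Let $n=s=2$ and $\la=\emptyset$. The cells are indexed by $(1,1)$, $(2,0)$, $(0,2)$ and have dimensions $0,1,2$. Here $H^*(Y)=\bQ[y_1,y_2]/(y_1^2,y_2^2)$, and the filtration is $(1)\supset(y_1+y_2)\supset(y_1y_2)\supset0$. Its layers have characters $\widetilde H_{(1,1)}$, $q\widetilde H_{(2)}$ and $q^2\widetilde H_{(2)}$.
\end{example}

The statement of Theorem~\ref{thm:main} presupposes that the action exists. We have just seen, without using the action, that $\phi$ is onto. For completeness we also check the remaining condition, using a locus of projective lines familiar from Kazhdan and Lusztig~\cite{KL}.

\begin{lemma}\label{lem:action}
The kernel of $\phi$ is $S_n$-stable.
\end{lemma}

\begin{proof}
Let $\phi(f)=0$, and let $\tau$ be the transposition $(i,i+1)$. Write $f=g+hy_i$ with $g,h\in P$ fixed by $\tau$, so that $f-\tau f=(y_i-y_{i+1})h$.

Let $W\subseteq Y$ be the closed subset where $tM_{i-1}\subseteq M_{i+1}$. There $M_i$ can be any intermediate subspace, so forgetting $M_i$ presents $W$ as the bundle of hyperplanes in the rank two bundle $M_{i-1}/M_{i+1}$. The classes of $g$ and $h$ come from the base, being polynomials in the Chern classes of $M_{i-1}/M_{i+1}$ and of the other line bundles. By (T2), $\phi(h)$ vanishes on $W$. By (T1), it therefore comes from $H_c^*(Y\setminus W)$.

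On $Y\setminus W$, multiplication by $t$ is an isomorphism of line bundles $M_{i-1}/M_i\to M_i/M_{i+1}$. Hence $y_i-y_{i+1}$ annihilates $H_c^*(Y\setminus W)$, and $\phi(f-\tau f)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Theorems~\ref{thm:filtration} and~\ref{thm:springer} give
\begin{equation}\label{eq:composition-sum}
\Phi(q)\coloneqq\Frob(H^*(Y);q)=\sum_{\alpha\in\mathcal A}q^{\delta(\sort\alpha)+\coinv(\alpha)}\,\widetilde H_{\sort\alpha}(\bx;q).
\end{equation}
The partitions that occur are the $\nu\in\Par(n,s)$ containing $\la$. It remains to collect terms.

\begin{lemma}\label{lem:coinv}
For $\nu\in\Par(n,s)$ with $\nu\supseteq\la$,
\[
\sum_{\alpha\in\mathcal A,\ \sort\alpha=\nu}q^{\coinv(\alpha)}=\prod_{a\ge0}\qbinom{\nu_a'-\la_{a+1}'}{\nu_a'-\nu_{a+1}'}_q.
\]
\end{lemma}

\begin{proof}
Build $\alpha$ by choosing the positions of its entries equal to $0,1,2,\dots$ in turn. At step $a$ there are $\nu_a'$ unfilled positions. They include $1,\dots,\la_{a+1}'$, which must be kept for larger entries. So we place $a$ in any $\nu_a'-\nu_{a+1}'$ of the other $\nu_a'-\la_{a+1}'$ positions. The coinversions $(i,j)$ with $\alpha_i=a$ are exactly the pairs $i<j$ among these positions with $i$ chosen and $j$ not chosen. Counting subsets by such pairs gives the $q$-binomial coefficient, regardless of the earlier choices.
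\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equation~\eqref{eq:main} follows from~\eqref{eq:composition-sum} and Lemma~\ref{lem:coinv}.

For~\eqref{eq:rev}, the product in Lemma~\ref{lem:coinv} is palindromic of degree $\gamma(\nu)=\sum_{a\ge0}(\nu_a'-\nu_{a+1}')(\nu_{a+1}'-\la_{a+1}')$. We have
\[
\delta(\nu)+\gamma(\nu)=\sum_{a\ge1}(s-\nu_a')(\nu_a'-\la_a'),\qquad
n(\nu)+n(\nu/\la)-n(\la)=\sum_{a\ge1}(\nu_a'-1)(\nu_a'-\la_a'),
\]
where the second equation comes from $\binom b2+\binom{b-c}2-\binom c2=(b-1)(b-c)$. Adding the two gives
\[
\delta(\nu)+\gamma(\nu)+n(\nu)+n(\nu/\la)=n(\la)+(s-1)r\eqqcolon D.
\]
By~\eqref{eq:main}, the bracketed sum in~\eqref{eq:rev} therefore equals $q^D\Phi(q^{-1})$. It has degree exactly $D$, because $\Phi(0)=\Frob(H^0(Y))\ne0$. Its reversal is thus $\Phi(q)$.
\end{proof}

\section{Further directions}

The filtration suggests two questions.

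\begin{itemize}
\item Is there a simple closed formula for a valid choice of the polynomials $f_j$? By Theorem~\ref{thm:filtration}, multiplying polynomial bases of the rings $P/I_\nu$ by the $f_j$ gives a basis of $H^*(Y_{n,\la,s})$. Explicit $f_j$ would allow a comparison with the higher Specht basis conjectured in~\cite{CH}.
\item Chou~\cite{Chou} has given a presentation of the torus-equivariant cohomology of $Y_{n,\la,s}$. Can an equivariant version of the filtration be read off from that presentation?
\end{itemize}

\end{document}
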